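\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,enumerate,mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hs}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Boundary singularities in the Chon\'e--Rochet model]{Boundary singularities and analytic free boundaries\\ in the Chon\'e--Rochet model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 49N60, 35B65, 35Q91}
\keywords{Convexity constraints, boundary regularity, free boundary problems, analyticity.}

\begin{document}

\begin{abstract}
We study minimizers of the Chon\'e--Rochet problem. In the plane, Chen, Figalli and Zhang showed that they are $C^1$ up to the boundary and that, under a $C^{1,1}$ assumption, the tamed free boundary is a $C^1$ curve. We first prove that global $C^1$ regularity fails in every dimension $n\ge3$, even for a smooth uniformly convex domain which agrees with a ball outside an arbitrarily small cap. We then obtain the optimal regularity of the planar tamed free boundary, with no assumption on the minimizer: it is transversal to the leaves, and it is $C^{k,\alpha}$, smooth, or real analytic whenever the fixed boundary is.
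\end{abstract}

\maketitle

\section{Introduction}

Given a bounded open convex set $\Omega\subset\R^n$, let $\mathcal K(\Omega)$ be the class of nonnegative convex functions on $\overline\Omega$. We are concerned with the unique minimizer $u$ of
\begin{equation}\label{monopolist}
\min_{u\in\mathcal K(\Omega)}L[u;\Omega],\qquad
L[u;\Omega]:=\int_\Omega\Bigl(\tfrac12|Du-x|^2+u\Bigr)\,dx .
\end{equation}
By the work of Rochet and Chon\'e \cite{RC98}, Carlier and Lachand-Robert \cite{CL2001}, and Caffarelli and Lions \cite{CL2006} (see also \cite[Lemma~A.1]{MRZ} and \cite{MRZ2025}),
\begin{equation}\label{known}
u\in C^{0,1}(\overline\Omega)\cap C^{1,1}_{\rm loc}(\Omega).
\end{equation}
Continuity of $Du$ up to the boundary was asserted in \cite{CL2001}. Chen, Figalli and Zhang \cite{CFZ} observed that the proof covers only interior points. For $n=2$ they showed that $u\in C^1(\overline\Omega)$, and that $u\in C^{1,1}(\overline\Omega)$ if $\Omega$ is strictly convex or $|\{u=0\}|>0$ \cite[Theorems~1.1 and~1.2]{CFZ}.

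Our first result settles the remaining dimensions: neither statement holds for any $n\ge3$.

\begin{thm}\label{thm:counter}
Let $n\ge3$ and $r_0>0$. There exist a bounded, uniformly convex domain $\Omega\subset(0,\infty)^n$ of class $C^\infty$ and a point $x_0\in\partial\Omega$ such that $\Omega$ agrees with a ball of radius one outside $B_{r_0}(x_0)$, the set $\{u=0\}$ has positive measure, and
\[
u\notin C^1(\overline\Omega).
\]
More precisely, $Du$ takes distinct constant values on a one-parameter family of hyperplane sections of $\Omega$ whose closures contain $x_0$. Moreover, $D^2u\notin L^{(n+2)/2}(\Omega)$.
\end{thm}

Thus, for $n\ge3$, no smoothness or convexity assumption of this kind improves the global Lipschitz regularity in \eqref{known} to $C^1$.

We next turn to the free boundary, and let $n=2$. For $x\in\Omega$, set
\begin{equation}\label{leaf}
\ell_x(z):=u(x)+Du(x)\cdot(z-x),\qquad [x]:=\{z\in\overline\Omega:\ u(z)=\ell_x(z)\}.
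\end{equation}
The sets $[x]$ are called \emph{leaves}. McCann, Rankin and Zhang \cite[Theorem~1.1]{MRZ} proved that
\begin{equation}\label{strata}
\Omega=\Omega_0\cup\Omega_1\cup\Omega_2,
\end{equation}
where $\Omega_0=\Omega\cap\{u=0\}$; for $x\in\Omega_1$ one has $u(x)>0$ and $[x]$ is a segment with at least one endpoint on $\partial\Omega$; and $\Omega_2=\{x\in\Omega:[x]=\{x\}\}$ is an open set in which $\Delta u=3$.

We call the leaf of a point $x\in\Omega_1$ \emph{tamed} if it has exactly one endpoint $x_0$ on $\partial\Omega$, called its \emph{foot}, if $\partial\Omega$ is $C^1$ near $x_0$, and if
\[
\bigl(Du(x)-x_0\bigr)\cdot\nu_\Omega(x_0)>0,
\]
where $\nu_\Omega$ is the outer unit normal. The \emph{tamed free boundary} is
\[
\mathcal T:=\{x\in\Omega_1\cap\partial\Omega_2:\ [x]\text{ is tamed}\}.
\]
By \cite[Theorem~1.4]{CFZ}, if $\partial\Omega\in C^{1,1}$ and $u\in C^{1,1}(\overline\Omega)$, then $\mathcal T$ is locally a $C^1$ curve. That result allows $\mathcal T$ to be tangent to a leaf, and gives no further regularity at such a point. Our second result excludes these points and removes the assumption on $u$.

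\begin{thm}\label{thm:fb}
Let $\Omega\subset\R^2$ be a bounded convex domain, let $z_0\in\mathcal T$, and let $x_0$ be the foot of $[z_0]$. Then $u$ is $C^{1,1}$ in a neighborhood of $[z_0]$ in $\overline\Omega$. Moreover:
\begin{enumerate}[\rm(i)]
\item If $\partial\Omega$ is $C^{k,\alpha}$ near $x_0$, with $k\ge1$ and $\alpha\in(0,1)$, then near $z_0$ the set $\mathcal T$ is an embedded $C^{k,\alpha}$ curve transversal to the leaves. The length of these leaves is a $C^{k,\alpha}$ function of their foot.
\item If $\partial\Omega$ is $C^\infty$, or real analytic, near $x_0$, then so are this curve and this function.
\end{enumerate}
\end{thm}

In particular, $\mathcal T$ is real analytic for every convex polygon, including the squares $(a,a+1)^2$ of \cite{RC98}. The regularity in (i) is optimal, since the implication can be reversed.

\begin{thm}\label{thm:converse}
In the setting of Theorem~\ref{thm:fb}, assume that $\partial\Omega$ is $C^{1,\alpha}$ near $x_0$ and that $Du(z_0)-x_0$ is not parallel to $[z_0]$. If $\mathcal T$ is $C^{k,\alpha}$ near $z_0$, then $\partial\Omega$ is $C^{k,\alpha}$ near $x_0$. The points $z_0$ for which $Du(z_0)-x_0$ is parallel to $[z_0]$ form a discrete subset of $\mathcal T$.
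\end{thm}

To prove Theorem~\ref{thm:counter}, we cut the minimizer on a ball along a leaf of codimension one. Below this leaf we attach an exact solution whose leaves rotate about an $(n-2)$-plane tangent to the boundary. For Theorem~\ref{thm:fb}, a flux computation first shows that $\Omega_2$ has no thin fingers between tamed leaves. A conformal parametrization of $\Omega_2$ then turns the free boundary condition into a Riemann--Hilbert problem that does not degenerate at tangential points. These points are finally ruled out by Hopf's lemma.

\subsection{Meaning for the model}
In the screening problem of \cite{RC98}, $\Omega$ is the set of customer types, $u(x)$ is the utility of type $x$ under the optimal prices, and $Du(x)$ is the product that this type buys. A leaf is a bunch of types who buy the same product. Theorem~\ref{thm:counter} shows that, with three or more characteristics, a boundary type can be indifferent among a continuum of products, each of which is bought by types arbitrarily close to it. The curve $\mathcal T$ separates bunched customers from those who receive a customized product.

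\subsection{Related works}
The equations along tamed leaves are due to McCann and Zhang \cite{MZ2024} and to \cite{MRZ}. Assuming that $u\in C^1(\overline\Omega)$ and that $u$ is $C^{1,1}$ near the leaf, it is shown in \cite{MRZ} that the length of the leaves is continuous, and that it is smooth as soon as it is Lipschitz. The Lipschitz regularity is left there as an open problem, which Theorem~\ref{thm:fb} solves. The best previous result, obtained by McCann, O'Brien and Rankin \cite{MOR} in combination with \cite{CFZ}, is that $\mathcal T$ is smooth outside a closed nowhere dense subset when $\partial\Omega$ is smooth. Domains far from the origin, as in Section~\ref{sec3}, also appear in the planar counterexample to $C^{1,1}$ regularity in \cite{CFZ}, and their asymptotics are studied by O'Brien \cite{OB}.

From the literature on \eqref{monopolist} we use only \eqref{known} and the decomposition \eqref{strata}. We do not address the free boundary along leaves that are not tamed, nor the size of the singular set for $n\ge3$.

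\subsection{Structure of the paper}
Section~\ref{sec2} localizes the first variation to unions of leaves. Section~\ref{sec3} contains the construction for Theorem~\ref{thm:counter}. In Section~\ref{sec4} we describe the foliation near a tamed leaf, and then prove Theorems~\ref{thm:fb} and~\ref{thm:converse}. The last two sections are independent of each other, and each has its own notation.

\section{The first variation}\label{sec2}

We write $\Hs^m$ for the $m$-dimensional Hausdorff measure, $\mathbf 1_E$ for the indicator function of $E$, and $s_\pm:=\max\{\pm s,0\}$. Constants may change from line to line.

If $w\in C^{0,1}(\overline\Omega)\cap C^{1,1}_{\rm loc}(\Omega)$ is convex, then $Dw\in W^{1,1}(\Omega)\cap L^\infty(\Omega)$. Using the trace of $Dw$ on $\partial\Omega$, define the finite signed measure
\[
\sigma_w:=(n+1-\Delta w)\,dx|_\Omega+(Dw-x)\cdot\nu_\Omega\,d\Hs^{n-1}|_{\partial\Omega}.
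\]
For Lipschitz $\phi$ we have $\int\phi\,d\sigma_w=\int_\Omega\bigl((Dw-x)\cdot D\phi+\phi\bigr)dx$. In particular $\sigma_w(\overline\Omega)=|\Omega|$. Since $L$ is convex, and since competitors of finite energy are approximated by their Lipschitz dilates, a nonnegative $w$ is the minimizer if and only if
\begin{equation}\label{VI}
\int(v-w)\,d\sigma_w\ge0\qquad\text{for every Lipschitz }v\in\mathcal K(\Omega).
\end{equation}
The definition of $\sigma_w$ is invariant under rotations. Also, the substitution
\begin{equation}\label{scaling}
\tilde w(x)=r^{-2}w(\bar x+rx)-r^{-1}\bar x\cdot x+\text{const},\qquad \tilde\Omega=(\Omega-\bar x)/r,
\end{equation}
turns $\sigma_w$ into $r^{-n}$ times its image under $x\mapsto(x-\bar x)/r$.

Now let $u$ be the minimizer and $\sigma:=\sigma_u$. Let $\Omega^*\supset\Omega$ be the Borel set of points where $u:\overline\Omega\to\R$ is differentiable. At $\Hs^{n-1}$-a.e.\ boundary point, $Du$ converges in mean to its trace \cite[Section~5.3]{EG}. Being Lipschitz, $u$ is differentiable at such a point, with derivative equal to the trace. Hence $\sigma$ is concentrated on $\Omega^*$.

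We extend the definition \eqref{leaf} of a leaf to all $x\in\Omega^*$, in any dimension. Among the affine functions supporting $u$ at $x\in\Omega^*$, $\ell_x$ is the largest on $\overline\Omega$. So if $x\in\Omega^*\cap[x']$, then $\ell_{x'}\le\ell_x\le u$; thus $\ell_x$ supports $u$ at $x'$, and $\ell_x=\ell_{x'}$. The leaves therefore partition $\Omega^*$. Moreover, a leaf containing a relative interior point of a segment on which $u$ is affine contains the whole segment. Consequently,
\begin{equation}\label{nocross}
\text{if $x,x'\in\Omega^*$ lie on one leaf, the segment joining them meets no other leaf.}
\end{equation}
A set $E\subset\Omega^*$ is \emph{saturated} if $[x]\cap\Omega^*\subset E$ for all $x\in E$.

The next lemma is a form of Armstrong's exclusion principle \cite{A1996} and of the sweeping conditions of \cite{RC98}; see also \cite[Appendix~A]{MRZ}. We give a direct proof.

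\begin{lem}\label{lem:loc}
Let $Z:=\{u=0\}$. Then $\sigma(Z)\ge|\Omega|$, and $Z$ is contained in a leaf $Z^*$ with $\sigma(Z^*)=|\Omega|$. If $E$ is a saturated Borel set disjoint from $Z^*$, then
\[
\int_E\phi\,d\sigma\ge0\qquad\text{for every convex Lipschitz }\phi,
\]
with equality if $\phi$ is affine or $\phi=u$.
\end{lem}

\begin{proof}
Let $\ell$ and $A$ be affine, with $0\le\ell\le u$ and $A\ge0$ on $\overline\Omega$. Take $v=\max\{\ell,u-\eps A\}$ in \eqref{VI}, divide by $\eps$, and let $\eps\to0$. Dominated convergence gives
\begin{equation}\label{down}
\int_{\{u>\ell\}}A\,d\sigma\le0 .
\end{equation}
For $\ell=0$ and $A=1$ this says that $\sigma(Z)\ge|\Omega|$. Hence there is $z\in Z\cap\Omega^*$. Since $0$ supports $u$ at $z$, we have $0\le\ell_z\le u$, so that $Z\subset Z^*:=[z]$.

Let $E$ be any saturated Borel set, and let $K\subset E$ be a compact set on which $Du$ is continuous. Put $u_K:=\max_{x\in K}\ell_x$, so that $K\subset\{u_K=u\}\cap\Omega^*\subset E$. For $\phi\ge0$ convex and Lipschitz, the competitor $\max\{u,u_K+\eps\phi\}$ gives $\int_{\{u_K=u\}}\phi\,d\sigma\ge0$. By Lusin's theorem $|\sigma|(E\setminus K)$ can be made arbitrarily small, so
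\begin{equation}\label{up}
\int_E\phi\,d\sigma\ge0 .
\end{equation}
If $E\cap Z^*=\emptyset$, apply \eqref{up} with $\phi=A$ to $E$ and to $\Omega^*\setminus(E\cup Z^*)$, and compare with \eqref{down} for $\ell=\ell_z$. We get $\int_EA\,d\sigma=0$ for nonnegative affine $A$, and hence for all affine $A$. This removes the sign condition on $\phi$ and gives $\sigma(Z^*)=|\Omega|$. Finally, $\int u\,d\sigma=0$ by \eqref{VI} with $v=0$ and $v=2u$. So \eqref{up}, applied to $E$ and $\Omega^*\setminus E$, gives $\int_Eu\,d\sigma=0$.
\end{proof}

\section{A counterexample to the global $C^1$ regularity}\label{sec3}

In this section $k:=n-1\ge2$, and we write $x=(y,x_n)$ with $y=(y_1,y'')\in\R\times\R^{k-1}$. We denote by $\BB$ and $\Sp$ the unit ball and sphere of $\R^k$, and by $y=r\omega$ polar coordinates. A set or a function is \emph{symmetric} if it is invariant under orthogonal transformations of $y''$.

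\subsection{The upper part of the domain}

\begin{lem}\label{lem:ball}
For every $M>1$ there exist a ball $\mathcal B$ of radius $R\ge M$, centered on the positive $x_n$-axis, with $\mathcal B\cap\{x_n=0\}=\BB\times\{0\}$, a number $b_0\ge MR$, and a convex function $u^+\in C^{0,1}(\overline{\mathcal B})\cap C^{1,1}_{\rm loc}(\mathcal B)$, such that $u^+=0$ and $Du^+=-b_0e_n$ on $\BB\times\{0\}$, and
\begin{equation}\label{top}
\int_{\{x_n>0\}}(\phi-u^+)\,d\sigma_{u^+}\ge0\qquad\text{for every convex Lipschitz }\phi .
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be the minimizer on $\Omega=B_1(ae_n)$, with $a$ large. It is invariant under rotations about the $x_n$-axis, so $u(y,t)\ge U(t):=u(0,t)$. Hyperplanes are $|\sigma|$-null, so $\{u=0\}$ has nonempty interior by Lemma~\ref{lem:loc}. Hence $U'(t_1)=0$ for some $t_1\in(a-1,a+1)$.

Comparison with $a(x_n-a+1)$ gives $L[u;\Omega]\le Ca$, so $\|Du-ae_n\|_{L^2}\le C\sqrt a$. By the monotonicity of $Du$,
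\[
(Du(x)-ae_n)\cdot(x-ae_n)\ge(a-U'(a))(a-x_n).
\]
Integrating over the lower half of $\Omega$, we find $U'(a)\ge a-C\sqrt a$. Thus there is $t_2\in(t_1,a)$ with $U'(t_2)=n+1>(n+1)(t_2-t_1)$.

The derivative of $U-\frac{n+1}2t^2$ is therefore larger at $t_2$ than at $t_1$. Choosing a slope in between, we find a quadratic polynomial $P$ with $P''=n+1$ such that $U\ge P$ on $[t_1,t_2]$, with equality somewhere but not at $t_1$ or $t_2$. Then $u\ge P(x_n)$ in $S:=\overline\Omega\cap\{t_1\le x_n\le t_2\}$.

We claim that equality holds at some point of $S\cap\partial\Omega$. Otherwise, for small $\eps>0$, the function $\psi:=(P+\eps-u)_+\mathbf 1_S$ is nonzero and compactly supported in the interior of $S$, and $u+\psi\in\mathcal K(\Omega)$. This contradicts \eqref{VI}, since
\[
\int\psi\,d\sigma=\int\psi\,\Delta(P-u)\,dx=-\int|D\psi|^2\,dx<0 .
\]
Let $t_*\in(t_1,t_2)$ be the height of such a point. By rotational invariance and convexity, $u=P(t_*)$ on the whole disc $F:=\overline\Omega\cap\{x_n=t_*\}$. Since $u\ge P$ in $S$ and $P$ is strictly convex, $F$ is a leaf. Its gradient is $U'(t_*)e_n$, and $0\le U'(t_*)\le n+1$.

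By \eqref{nocross}, $E:=\Omega^*\cap\{x_n>t_*\}$ is saturated. It is disjoint from $Z^*$, which contains $t_1e_n$. Lemma~\ref{lem:loc} gives $\int_E(\phi-u)\,d\sigma\ge0$ for convex Lipschitz $\phi$ and, together with the divergence theorem,
\[
0=\sigma(E)=|E|-b\,\Hs^{k}(F),\qquad b:=t_*-U'(t_*)\ge a-n-2 .
\]
Hence the radius $r_*$ of $F$ tends to $0$ as $a\to\infty$. We conclude by applying \eqref{scaling} with $\bar x=t_*e_n$ and $r=r_*$, which gives $R=1/r_*$ and $b_0=b/r_*$.
\end{proof}

\subsection{Two inequalities for convex functions}

The next lemma is where $n\ge3$ is essential. It provides a boundary measure that dominates the volume on convex functions although its density vanishes at a point. Set
\[
\beta(s):=\frac{k+2}{k-1}(2+s),\qquad w_*(\omega):=1+\beta(\omega_1)(1+\omega_1).
\]

\begin{lem}\label{lem:ineq}
We have
\begin{equation}\label{wstar}
\int_\Sp(1-\omega_1)w_*\,d\omega=(3k+4)|\BB|,\qquad \int_\Sp\omega_1(1-\omega_1)w_*\,d\omega=0 .
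\end{equation}
Let $\eps\in(0,1)$, let $K\subset\R^k$ be a symmetric convex body whose radial function is sufficiently close to $1$ in $C^2(\Sp)$, and let $m:=\max_Ky_1$. Then every symmetric convex Lipschitz function $\phi\ge0$ with $\phi(0)=0$ satisfies
\begin{align}
\int_{\partial K}\phi\,d\Hs^{k-1}&\ge(1-\eps)(k+1)\int_K\phi\,dy,\label{I0}\\
\int_{\partial K}\phi\,\Bigl(1-\frac{y_1}m\Bigr)w_*(\omega)\,d\Hs^{k-1}&\ge(1-\eps)(3k+5)\int_K\phi\,dy.\label{I1}
\end{align}
\end{lem}

\begin{proof}
Put $A:=1-y_1/m$ and $X:=Ay+\beta(y_1/m)(0,y'')$. A computation gives
\[
\dv X+A=3k+5,\qquad \dv(y_1X)=(3k+5)y_1 .
\]
Let $N$ be the outer normal to $K$. When $K$ is the unit ball, $X\cdot N=(1-\omega_1)w_*$, and \eqref{wstar} follows from the divergence theorem.

By convexity and symmetry, $y\cdot D\phi\ge\phi$ and $(0,y'')\cdot D\phi\ge0$. Hence
\[
\int_{\partial K}\phi\,y\cdot N\ge(k+1)\int_K\phi,\qquad \int_{\partial K}\phi\,X\cdot N\ge(3k+5)\int_K\phi .
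\]
Write the radial function as $r(\vartheta)$, where $\omega_1=\cos\vartheta$, and let $r\to1$ in $C^2$. Since $r'(0)=r'(\pi)=0$, we have $r'=o(1)\sin\vartheta$. It follows that, uniformly on $\partial K$,
\[
y\cdot N=1+o(1),\qquad (0,y'')\cdot N=(1+o(1))\sin^2\vartheta,\qquad A=(1+o(1))(1-\cos\vartheta).
\]
Therefore $X\cdot N=(1+o(1))Aw_*$, and both inequalities follow.
\end{proof}

From now on $\eps:=1/(30n)$.

\subsection{A model for the transition layer}

Fix a smooth nonincreasing function $\theta:\R\to[0,1]$ with $\theta=1$ exactly on $(-\infty,0]$ and $\theta=0$ on $[1,\infty)$. Define
\[
j(t,\xi):=1-\theta(t)\xi,\qquad h(t,\xi):=-\int_t^3j(t',\xi)\,dt',\qquad s_0:=h(0,1).
\]
The hyperplanes $\{s=h(t,y_1)\}$ model the leaves, in a stretched vertical variable $s$. For $t\ge1$ they are the horizontal planes $\{s=t-3\}$. For $t\le0$ they all contain the point $y=e_1$, $s=s_0$.

We now choose the slope $W$ of the lateral boundary. For a function $W$ on $\R\times\Sp$ we write $W_t(\omega):=W(h(t,\omega_1),\omega)$, and we abbreviate $j=j(t,\omega_1)$.

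\begin{lem}\label{lem:model}
There exist $\tau\in(0,\frac12)$ and a smooth symmetric function $W\ge1$ on $\R\times\Sp$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $\partial_sW\le0$, with strict inequality for $s\le-1$. Also, $W$ is independent of $\omega$ for $s\ge-2$, and $W=1$ for $s\ge0$.
\item $\int_\Sp\omega_1\,j\,W_t\,d\omega=0$ for all $t$.
\item $W_t=\Lambda(t)\bigl[\chi(t)\widetilde W_t+(1-\chi(t))/j\bigr]$, where $\Lambda\ge1$, $0\le\chi\le1$, $\chi=1$ for $t\le\tau/2$, and $\chi=0$ for $t\ge\tau$. For $|t|\le\tau$,
\[
\theta(t)\ge1-\eps,\qquad \widetilde W_t\ge(1-\eps)w_*,\qquad \int_\Sp j\,\widetilde W_t\,d\omega\le(3k+4+\eps)|\BB| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Outside the half-line $\{s\le s_0,\ \omega=e_1\}$, the relation $s=h(t,\omega_1)$ defines $t$ as a smooth function of $(s,\omega)$, with $\partial_st=1/j>0$. A smooth function of $t$ that is constant for $t\le\tau/4$ extends smoothly across this half-line.

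Choose smooth symmetric functions $Q>0$ and $\zeta$ on $\Sp$ such that
\[
\int_\Sp\omega_1(1-\omega_1)^2Q\,d\omega=0,\qquad \operatorname{supp}\zeta\subset\{\omega_1<0\},\qquad\int_\Sp\omega_1\zeta\,d\omega=1 .
\]
Such a $Q$ exists because $\omega_1(1-\omega_1)^2$ changes sign on $\Sp$. Set
\[
W^0:=w_*-Q\,\bigl(s-h(0,\omega_1)\bigr),\qquad \gamma(t):=\int_\Sp\omega_1jW^0_t\,d\omega,\qquad \widetilde W:=W^0-\gamma(t)\,\frac\zeta j .
\]
For $t\le0$ we have $j=1-\omega_1$ and $W^0_t=w_*-t(1-\omega_1)Q$, so $\gamma(t)=0$ by \eqref{wstar}. The function $\widetilde W$ is smooth, satisfies (b), and agrees with $W^0$ on $\{s\le h(0,\omega_1)\}$. Hence, for $\tau$ small, $\widetilde W>0$ and $\partial_s\widetilde W<0$ on $\{s\le h(\tau,\omega_1)\}$, and the inequalities in (c) hold.

Take a smooth $\chi$ as in (c). The function $\widehat W:=\chi\widetilde W+(1-\chi)/j$ is smooth and positive, satisfies (b), and equals $1$ for $t\ge1$. Choose a smooth nonincreasing $\Lambda$ that is constant for $t\le\tau/4$, equals $1$ for $t\ge3$, and satisfies $-\Lambda'/\Lambda>|\partial_t\log\widehat W_t|$ for $\tau/2\le t\le2$. Then $W:=\Lambda\widehat W$ satisfies (a)--(c), and (a) implies $W\ge1$.
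\end{proof}

\subsection{Construction of the domain}

Take $\mathcal B$, $u^+$, $b_0$ from Lemma~\ref{lem:ball}, and write $\partial\mathcal B=\{r=\rho(x_n)\}$. Then $\rho(0)=1$ and $\kappa:=\rho'(0)=\sqrt{R^2-1}$. We fix $M$ so large that
\[
\Theta:=b_0\kappa\ge2/\eps .
\]
The last parameter is the thickness $\delta>0$ of the layer. Below, $o(1)$ refers to $\delta\to0$ with everything else fixed, and is uniform in $t$ and $\omega$. Set
\[
G(s,\omega):=\int_0^s\bigl(W(s',\omega)-1\bigr)ds',\qquad m_0:=\rho(\delta s_0)+\delta\kappa\,G(s_0,e_1),\qquad x_*:=(m_0e_1,\delta s_0).
\]
The leaves will lie in the zero sets of the affine functions
\[
\pi_t(x):=x_n-\delta\,h(t,y_1/m_0).
\]
We put $e(t):=D\pi_t$ and $J:=j(t,y_1/m_0)$, so that $\partial_t\pi_t=-\delta J$. Note that $\pi_t(x_*)=0$ for all $t\le0$.

\smallskip
\noindent\emph{Step 1: the sections.}
For $t\in[-1,3]$, $|\mu|\le1$ and small $\delta$, the equations
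\begin{equation}\label{section}
r=\rho(\delta s)+\delta\kappa\bigl(G(s,\omega)+\mu\,\zeta(\omega)\bigr),\qquad s=h(t,r\omega_1/m_0)
\end{equation}
have a unique solution $r$ near $1$. It has the form $r=1+\delta\kappa\,\hat r(\omega,t,\mu,\delta)$, where $\hat r$ is smooth up to $\delta=0$ and
\[
\partial_t\hat r=jW_t,\qquad\partial_\mu\hat r=\zeta\qquad\text{at }\delta=0 .
\]
Given functions $\mu(t)$, $c(t)$ and $p(t)=p_1(t)e_1+p_n(t)e_n$, let $K_t\subset\R^k$ be the symmetric convex body whose radial function solves \eqref{section} with $\mu=\mu(t)$. Let $N$ be its outer normal and $\delta\mathsf v$ its normal velocity, so that $\mathsf v=\kappa(\partial_t\hat r+\dot\mu\,\partial_\mu\hat r)\,\omega\cdot N$. With $b:=-\pi_t(p(t))$, define
\begin{equation}\label{sigmat}
\sigma_t:=\bigl((n+1)J-c|e|^2\bigr)dy|_{K_t}+\bigl(b\,\mathsf v+J\,(p_1e_1-y)\cdot N\bigr)d\Hs^{k-1}|_{\partial K_t}.
\end{equation}
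We determine $\mu,c,p$ from the system
\begin{equation}\label{system}
\int d\sigma_t=\int y_1\,d\sigma_t=0,\qquad \dot p=\delta\,c\,e,\qquad \mu(3)=0,\qquad p(3)=-b_0e_n .
\end{equation}
The first two equations are affine in $(c,\dot\mu)$, with coefficients smooth in $(t,\mu,p,\delta)$ up to $\delta=0$. For $\delta=0$ and $p=-b_0e_n$,
\[
\sigma_t=\bigl((k+2)j(t,y_1)-c\bigr)dy|_\BB+\bigl(\Theta(jW_t+\dot\mu\zeta)-j\bigr)d\omega .
\]
Since $(k+2)\int_\BB y_1^2\,dy=\int_\Sp\omega_1^2\,d\omega$, Lemma~\ref{lem:model}(b) gives $\int y_1\,d\sigma_t=\Theta\dot\mu$. So the two equations have the unique solution
\begin{equation}\label{c0}
\dot\mu=0,\qquad c=c_0(t):=2+\frac{\Theta}{|\BB|}\int_\Sp jW_t\,d\omega .
\end{equation}
Hence \eqref{system} is an ordinary differential equation for $(\mu,p)$ that depends smoothly on $\delta$ and has a constant solution for $\delta=0$. For small $\delta$ it has a solution on $[-1,3]$, and
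\[
(\mu,p,c)\to(0,-b_0e_n,c_0)\qquad\text{in }C^\infty([-1,3])\text{ as }\delta\to0 .
\]
In particular $c>0$. For $t\ge1$, the data with $\mu=p_1=0$ are invariant under all rotations of $y$. By uniqueness, $\mu=p_1=0$ on $[1,3]$.

\smallskip
\noindent\emph{Step 2: the lateral boundary.}
Multiply $\mu$ by a fixed cutoff that equals $1$ for $t\ge-\tau$ and vanishes near $t=-1$, and extend it by zero to $\R$. For $\omega\in\operatorname{supp}\zeta$, the second equation in \eqref{section} defines $t$ as a smooth function of $(r,s,\omega)$. We insert $\mu=\mu(t)$ in the first equation and solve for $r$. This gives a smooth hypersurface
\[
\Sigma:=\bigl\{(r\omega,\delta s):\ r=\varrho(s,\omega),\ -9<s<1\bigr\},\qquad \varrho=\rho(\delta s)+\delta\kappa\,G_\delta(s,\omega),
\]
where $G_\delta\to G$ in $C^2$, and $G_\delta=G$ if $s\ge-2$ or $\omega_1\ge0$. It agrees with $\partial\mathcal B$ for $s\ge0$, contains $x_*$, and contains $\{\pi_t=0,\ y\in\partial K_t\}$ for $t\in[-\tau,3]$. Note that
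\begin{equation}\label{slope}
\partial_s\varrho=\delta\kappa\,(W+o(1)).
\end{equation}

The second fundamental form of $\Sigma$ is positive definite. Indeed, for $s\ge-2$, $\Sigma$ is a surface of revolution whose profile has second derivative at most $\rho''<0$. For $s\le-1$, let $\Psi:=|y|-\varrho(x_n/\delta,y/|y|)$. Consider a tangent vector $\xi$ with spherical component $\xi^\perp$ and vertical component $\xi_n$. Its radial component is at most $C|\xi_n|+C\delta|\xi^\perp|$. Since $\partial_s^2G=\partial_sW<0$ on $[-9,-1]\times\Sp$, there is $c_1>0$ independent of $\delta$ such that
\[
D^2\Psi(\xi,\xi)\ge\frac12|\xi^\perp|^2+\frac{c_1}\delta\,\xi_n^2-C|\xi^\perp||\xi_n|-C\delta|\xi|^2 .
\]
This is positive for $\xi\ne0$ when $\delta$ is small.

\smallskip
\noindent\emph{Step 3: the bottom.}
Write $\{\pi_{-\tau}=0\}=\{x_n=l(y)\}$ and $p_-:=p(-\tau)$. By \eqref{slope}, over a neighborhood of $\partial K_{-\tau}$ the surface $\Sigma$ is the graph of a function $f$ with $D^2f>0$. The difference $f-l$ vanishes on $\partial K_{-\tau}$ and has positive radial derivative there. On $\Sigma$ the outer normal $\nu$ is a positive multiple of $(\omega,-\kappa W)+o(1)$, while $p_--x=(-\omega,-b_0)+o(1)$. Since $\Theta W\ge2$, we get
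\begin{equation}\label{below}
(p_--x)\cdot\nu>0 .
\end{equation}
In other words, $p_-$ lies below the tangent planes of $f$. For small $\eta>0$ it also lies below those of $f_\eta:=l-\eta+\eta^2|y|^2$ over $K_{-\tau}$, because $b>0$.

Let $\psi$ be smooth and convex, with $\psi(s)=s_+$ for $|s|\ge\eta/4$. Replace $f$ by $f+\psi(f_\eta-f)$ in a thin collar inside $K_{-\tau}$, and by $f_\eta$ in the rest of $K_{-\tau}$. For small $\eta$ the new function is smooth, has positive definite Hessian, equals $f$ near $\partial K_{-\tau}$, and is smaller than $l$ in the interior of $K_{-\tau}$. Since $\psi(s)-s\psi'(s)\ge0$, each of its tangent planes in the collar lies above a convex combination of tangent planes of $f$ and $f_\eta$. So \eqref{below} holds on the whole new graph.

This graph, $\Sigma\cap\{\pi_{-\tau}\ge0\}$, and $\partial\mathcal B\cap\{x_n\ge0\}$ form a smooth closed hypersurface with positive definite second fundamental form. By Hadamard's theorem it bounds a uniformly convex domain $D$. For $t\in[-\tau,3]$ we have
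\[
F_t:=\overline D\cap\{\pi_t=0\}=\{\pi_t=0,\ y\in K_t\}.
\]

\subsection{Optimality on the leaves}

\begin{lem}\label{lem:order}
Let $\delta$ be small and $t\in[-\tau,3]$. Then $J>0$ on $F_t\setminus\{x_*\}$, and $\int\phi\,d\sigma_t\ge0$ for every convex Lipschitz function $\phi$ on $K_t$.
\end{lem}

\begin{proof}
The maximum $m$ of $y_1$ on $K_t$ is attained only at $me_1$. We have $m=\varrho(h(t,m/m_0),e_1)$ and $m_0=\varrho(s_0,e_1)$, so
\[
|m-m_0|\le C\delta\bigl(|h(t,1)-s_0|+|m-m_0|\bigr).
\]
Since $\theta$ is nonincreasing, $|h(t,1)-s_0|=|\int_0^t(1-\theta)|\le3(1-\theta(t))$. Hence $|m-m_0|\le C\delta(1-\theta)$, and
\[
\min_{K_t}J=1-\theta\,m/m_0\ge(1-\theta)/2 .
\]
This is positive for $t>0$. For $t\le0$ we have $m=m_0$, and $J$ vanishes on $F_t$ only at $x_*$.

We turn to the second statement. The measure $\sigma_t$ is symmetric, so by \eqref{system} it annihilates affine functions. We may therefore assume that $\phi$ is symmetric and $\phi\ge\phi(0)=0$.

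Differentiating $r=\varrho(h(t,r\omega_1/m_0),\omega)$ in $t$ and using \eqref{slope}, we find $\mathsf v=\kappa J(W_t+o(1))$. The boundary density of $\sigma_t$ is thus
\[
J\bigl(\Theta W_t-1+o(1)\bigr)\ge(1-\eps)\Theta JW_t .
\]
For $|t|\le\tau$ we have $J\ge\theta(m-y_1)/m_0\ge(1-\eps)^2(1-y_1/m)$. For $t\ge\tau/2$ we have $J/j=1+o(1)$ on $\partial K_t$. By Lemma~\ref{lem:model}(c), the boundary density is at least
\[
(1-\eps)^4\,\Theta\Lambda\Bigl[\chi\Bigl(1-\frac{y_1}m\Bigr)w_*+1-\chi\Bigr].
\]
Put $q:=\chi(3k+4)+(1-\chi)k$. By \eqref{c0} and Lemma~\ref{lem:model}(c), the interior density is at least $-c|e|^2\ge-\Theta\Lambda(q+3\eps)$. Now \eqref{I0} and \eqref{I1} give
\[
\int\phi\,d\sigma_t\ge\Theta\Lambda\bigl[(1-\eps)^5(q+1)-q-3\eps\bigr]\int_{K_t}\phi\,dy .
\]
The bracket is at least $1-(15k+28)\eps\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
On $\overline D$ define
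\[
w(x):=-b_0x_n+\bigl(u^+(x)+b_0x_n\bigr)\mathbf 1_{\{x_n>0\}}+\delta\int_{-\tau}^3c(t)\,(\pi_t(x))_-\,dt .
\]
Each of the three terms is convex and Lipschitz. By Lemma~\ref{lem:order}, for $x\in\overline D\setminus\{x_*\}$ the function $t\mapsto\pi_t(x)$ has negative derivative at each of its zeros in $[-\tau,3]$. So it has at most one zero. Since $\pi_3=x_n$, the set $\overline D\setminus\{x_*\}$ splits into three parts:
\begin{itemize}
\item the top $\{x_n>0\}$, where $w=u^+$;
\item the layer, foliated by the sets $F_t\setminus\{x_*\}$, where $Dw=-b_0e_n-\delta\int_t^3c\,e=p(t)$;
\item the bottom $\{\pi_{-\tau}<0\}$, where $w$ equals an affine function $\ell$ with $D\ell=p_-$.
\end{itemize}
In particular $w\in C^{1,1}_{\rm loc}(D)$, and $w$ is affine on each $F_t$.

In the layer we use the coordinates $(y,t)$. Then $Dt=e/(\delta J)$, and
\[
dx=\delta J\,dy\,dt,\qquad \Delta w=\dot p\cdot Dt=\frac{c|e|^2}J,\qquad \nu_D\,d\Hs^{n-1}=\delta\bigl(J(N,0)-\mathsf v\,e\bigr)d\Hs^{k-1}dt .
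\]
Since $(x-p(t))\cdot e(t)=b$ on $F_t$, the restriction of $\sigma_w$ to the layer is $\delta\,\sigma_t\,dt$, with $\sigma_t$ as in \eqref{sigmat}. On the bottom, $\sigma_w$ is a nonnegative measure by \eqref{below}.

Let $v\ge\ell$ be convex and Lipschitz. Then $\int(v-w)\,d\sigma_w\ge0$, because each of the three parts gives a nonnegative contribution. For the top this is \eqref{top}. For the layer it is Lemma~\ref{lem:order}, as $v-w$ is convex on each $F_t$. On the bottom, $v-w\ge0$. By \eqref{VI} and \eqref{scaling},
\[
u(x):=R^{-2}(w-\ell)(p_-+Rx)
\]
is the minimizer on $\Omega:=(D-p_-)/R$. It vanishes on the image of the bottom, which has positive measure.

Let $x_0:=(x_*-p_-)/R$. The sections $F_t$ with $-\tau\le t\le0$ all contain $x_*$, and the gradients $p(t)$ are distinct because $\dot p_n=\delta c>0$. Hence $Du$ has no limit at $x_0$. For these $t$, the slice of $K_t$ at distance $s$ from $m_0e_1$ has measure comparable to $s^{(n-2)/2}$ for small $s$, and $J=s/m_0$ on it. Thus $\int_{K_t}J^{-n/2}dy=\infty$, and $\Delta w\notin L^{(n+2)/2}(D)$.

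Finally, $D$ and $\mathcal B$ agree outside $B_2(0)$, so $\Omega$ agrees with a unit ball outside $B_{4/R}(x_0)$. Also, $\Omega$ is at distance at least $M-1$ from the origin. If $M$ is large, then $4/R<r_0$ and a rotation places $\Omega$ in $(0,\infty)^n$.
\end{proof}

\section{The tamed free boundary}\label{sec4}

Let $n=2$ and let $I$ be a tamed leaf, with foot $x_0$, inner endpoint $z_0$, and gradient $p_0$. After a rotation and the substitution \eqref{scaling} with $r=1$, we may assume that
\[
x_0=0,\qquad I=[0,R_0]\times\{0\},\qquad \Omega=\{x_1>g(x_2)\}\ \text{ near }0,
\]
with $g\in C^1$. This change preserves the leaves, the vector field $Du-x$, and the measure $\sigma$. The assumption on $I$ reads
\[
B_0:=p_0\cdot(-1,g'(0))>0 .
\]
We will use two observations. First, if $x$ tends to a point of $I\cap\Omega$, then $\ell_x\to\ell_{z_0}$, so $[x]$ is eventually contained in any neighborhood of $I$. By \eqref{strata}, either $x\in\Omega_2$, or $[x]$ is an almost horizontal tamed leaf with foot close to $0$. Second, $|\sigma|(I)=0$ while $\sigma(Z^*)=|\Omega|$. So a saturated Borel set $E$ in a small neighborhood of $I$ is disjoint from $Z^*$, and Lemma~\ref{lem:loc} gives
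\begin{equation}\label{balance}
\int_Ed\sigma=\int_Ex_1\,d\sigma=0 .
\end{equation}

\subsection{The foliation near a tamed leaf}

\begin{lem}\label{lem:nogap}
For every $d\in(0,R_0)$, the points $(d,t)$ with $|t|$ small belong to $\Omega_1$.
\end{lem}

\begin{proof}
It suffices to consider $t>0$. Fix $d<d'<d''<R_0$.

\smallskip
\noindent\emph{Step 1: there are leaves through points $(d',t)$ with $t>0$ arbitrarily small.}
We argue as in \cite[Lemma~3.2]{MRZ}. If all these points were in $\Omega_2$, then a small upper half-disc centered at $(d'',0)$ would lie in $\Omega_2$, since a segment leaf meeting it must cross $\{x_1=d'\}$ just above $I$. In this half-disc $u-\ell_{z_0}-\frac32x_2^2$ is harmonic, with zero Cauchy data on $I$. Hence it vanishes, contradicting the strict convexity of $u$ in $\Omega_2$.

Let $I'$ be a segment leaf through such a point. Suppose that a point $z=(d,t)$ between $I$ and $I'$ belongs to $\Omega_2$. We show that this is impossible when $I'$ is close to $I$. Below, $o(1)$ refers to this limit, and all estimates are uniform in $z$ and in $\lambda\in[d,d']$.

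Consider the segment leaves between $I$ and $I'$, these two included, that reach $\{x_1=\lambda\}$. They are ordered, and they cross $\{x_1=d\}$ in a compact set that does not contain $z$. Let $I^-_\lambda$ and $I^+_\lambda$ be the ones passing nearest to $z$ from below and from above, and let $p^\pm$ be their gradients. The open segment $\Gamma_\lambda\subset\{x_1=\lambda\}$ between them lies in $\Omega_2$. Denote its length by $w=w(\lambda)>0$.

Let $E_\lambda$ be the part of $\overline\Omega\cap\{x_1<\lambda\}$ strictly between $I^-_\lambda$ and $I^+_\lambda$. These sets increase with $\lambda$, and $E_\lambda\cap\Omega^*$ is saturated by \eqref{nocross}.

\smallskip
\noindent\emph{Step 2: we have}
\begin{equation}\label{gap}
\int_{\Gamma_\lambda}u_{11}\,dx_2=\Bigl(\frac{2B_0}{\lambda+2B_0}+o(1)\Bigr)w(\lambda).
\end{equation}
Let $w_0\ge0$ be the difference of the $x_2$-coordinates of the feet of $I^\pm_\lambda$, and put $h:=w_0+w$. The vertical distance between the lines containing $I^\pm_\lambda$ is $w_0+(w-w_0)x_1/\lambda+o(h)$.

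Let $v:=u-\ell$, where $\ell$ is the affine function supporting $u$ along $I^-_\lambda$. By the interior $C^{1,1}$ bound, $|Dv|\le Cw$ on $\overline{\Gamma_\lambda}$, and so $|p^+-p^-|\le Cw$. On $I^+_\lambda$, the function $v$ agrees with an affine function that has gradient $p^+-p^-$ and is nonpositive on $I^-_\lambda$. It follows that $0\le v\le Ch^2$ on $\partial E_\lambda\cap\Omega$. The arc $\partial E_\lambda\cap\partial\Omega$ has length at most $Ch$, and $v\le Ch$ on it since $v$ is Lipschitz. Hence $\int_{E_\lambda}\partial_1v\,dx=O(h^2)$.

For $A=1$ and $A=x_1$, \eqref{balance} and Green's formula give
\[
0=3\int_{E_\lambda}A+\int_{\partial E_\lambda\cap\partial\Omega}A\,(p^--x)\cdot\nu_\Omega+\int_{E_\lambda}Dv\cdot DA-\int_{\partial E_\lambda\cap\Omega}A\,\partial_\nu v .
\]
Set $q:=p_2^+-p_2^-=\int_{\Gamma_\lambda}u_{22}\,dx_2$. The normal derivative $\partial_\nu v$ vanishes on $I^-_\lambda$, equals $q+o(h)$ on $I^+_\lambda$, and is $O(h)$ on $\Gamma_\lambda$. The two identities therefore become
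\[
\tfrac32\lambda(w_0+w)+B_0w_0-\lambda q=o(h),\qquad w_0+2w-q=o(h).
\]
Eliminating $q$ gives $\lambda(w-w_0)=2B_0w_0+o(h)$. Thus $h\le2w$, and
\[
\int_{\Gamma_\lambda}u_{11}\,dx_2=3w-q=w-w_0+o(w)=\frac{2B_0}{\lambda+2B_0}\,w+o(w).
\]

\smallskip
\noindent\emph{Step 3: the gap opens at a definite rate.}
Let $\xi$ be the unit direction of $I^-_\lambda$, and let $T:=E_\lambda\cap\{x_1>d\}$. By Step 2, this trapezoid has vertical width at most $Cw(\lambda)$. Hence $|Dv|\le Cw(\lambda)$ in $T$, and $\int_{\partial T}|\xi\cdot\nu|\le Cw(\lambda)$. In $T$ we have $0\le u_{\xi\xi}=u_{11}+o(1)$, and $T$ contains $\Gamma_{\lambda'}$ for $d<\lambda'<\lambda$. So \eqref{gap} gives
\[
m(\lambda):=\int_d^\lambda w(\lambda')\,d\lambda'\le C\int_Tu_{\xi\xi}\,dx=C\int_{\partial T}\partial_\xi v\;\xi\cdot\nu\le Cw(\lambda)^2 .
\]
Since $m>0$ for $\lambda>d$, this means that $(\sqrt m)'\ge c>0$ a.e. Hence $m(d')\ge c^2(d'-d)^2$, whereas $m(d')=o(1)$.
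\end{proof}

Fix $d:=R_0/2$. By Lemma~\ref{lem:nogap}, for small $|t|$ the leaf through $(d,t)$ is a tamed leaf
\[
I_t=\bigl\{\bigl(x_1,\ t+\theta(t)(x_1-d)\bigr):\ g(y)\le x_1\le R(t)\bigr\}.
\]
Its foot is $(g(y),y)$, where $y=y(t,\theta)$ is defined implicitly by $y=t+\theta(g(y)-d)$. Let $p(t)$ be its gradient, and set
\begin{equation}\label{aB}
V:=p-(g(y),y),\qquad B:=\frac{V\cdot(-1,g'(y))}{1-\theta g'(y)},\qquad \lambda:=R-g(y),\qquad a:=\frac{\lambda^2}{2B}.
\end{equation}
We regard these quantities as functions of $Y:=(t,\theta,p_1,p_2,R)$. If $g$ is $C^{k,\alpha}$ they are of class $C^{k-1,\alpha}$, and if $g$ is analytic they are analytic.

We can now recover the equations of \cite{MZ2024,MRZ} with no assumption on $u$.

\begin{prop}\label{prop:foliation}
Near $t=0$, the function $R$ is continuous, $\theta$ and $p$ are $C^1$, and
\begin{equation}\label{EL}
\dot\theta=\frac1{a+d-g(y)},\qquad \dot p=\frac{(3a+2\lambda)\dot\theta}{1+\theta^2}\,(-\theta,1),\qquad \dot y=\frac{a\,\dot\theta}{1-\theta g'(y)}.
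\end{equation}
The map $(x_1,t)\mapsto(x_1,t+\theta(t)(x_1-d))$ is a $C^1$ diffeomorphism onto a neighborhood of $I$. In these coordinates, near $I$ and inside $\Omega$,
\begin{equation}\label{phases}
\Omega_1=\{x_1\le R(t)\},\qquad\Omega_2=\{x_1>R(t)\},\qquad \Delta u=\frac{3a+2\lambda}{a+x_1-g(y)}\quad\text{for }x_1<R(t).
\end{equation}
In particular, $u$ is $C^{1,1}$ in a neighborhood of $I$ in $\overline\Omega$.
\end{prop}

\begin{proof}
We know that $\limsup_{t\to0}R(t)\le R_0$. Let $d<d_1<R_0$. By Lemma~\ref{lem:nogap}, the points $(d_1,t')$ with $|t'|$ small lie on segment leaves. These cross $\{x_1=d\}$ at a height that is continuous and strictly increasing in $t'$. Hence $R(t)\ge d_1$ for small $|t|$, and $R$ is continuous at $0$. The same argument applies to each tamed leaf $I_t$.

The function $p$ is Lipschitz by \eqref{known}. The function $\theta$ is Lipschitz because the leaves do not cross in $\{d/2\le x_1\le3d/2\}$. For a.e.\ $t$, the Jacobian $J=1+\dot\theta(x_1-d)$ is nonnegative on $I_t$ and equals $1$ at $x_1=d$, so it is positive inside $I_t$. Differentiating $Du=p(t)$ in $x_1$ and in $t$ gives $D^2u\,(1,\theta)=0$ and $D^2u\,(0,J)=\dot p$ a.e. Hence
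\[
\dot p_1=-\theta\dot p_2,\qquad J\,\Delta u=c(t):=(1+\theta^2)\dot p_2 .
\]
Write $J=J_0+\dot\theta r$, where $r=x_1-g(y)$. Then $(1-\theta g'(y))\dot y=J_0$. We apply \eqref{balance} to $\Omega^*\cap\bigcup_{t_1\le t\le t_2}I_t$ for all $t_1<t_2$ and use the area formula. For a.e.\ $t$ we obtain
\[
\int_0^\lambda(3J_0+3\dot\theta r-c)\,r\,dr=0,\qquad \int_0^\lambda(3J_0+3\dot\theta r-c)\,dr+BJ_0=0 .
\]
The first identity gives $c=3J_0+2\lambda\dot\theta$, and the second then gives $J_0=a\dot\theta$. Together with $J=1$ at $x_1=d$, this proves \eqref{EL} a.e. The right-hand sides are continuous, so $\theta$ and $p$ are $C^1$.

Since $J=(a+r)\dot\theta>0$ on the closed leaf, $(x_1,t)$ are $C^1$ coordinates near $I$. The leaves $I_t$ cover a neighborhood of $I\setminus\{z_0\}$ in $\overline\Omega$. A segment leaf passing near $z_0$ crosses $\{x_1=d\}$, so it is one of the $I_t$. This proves \eqref{phases}. Finally, $\Delta u$ is bounded near $I$ and $u$ is convex, so $D^2u$ is bounded there.
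\end{proof}

Thus $I\cap\mathcal T=\{z_0\}$, and near $z_0$ the set $\mathcal T$ is the Jordan arc $\{x_1=R(t)\}$.

\subsection{Regularity in a conformal parameter}

We identify $\R^2$ with $\mathbb C$ and parametrize $\Omega_2$ conformally, as is classical for planar obstacle problems \cite{LS}. The following lemma on Riemann--Hilbert problems is of a standard type.

\begin{lem}\label{lem:RH}
Let $F$ be a $\mathbb C^m$-valued function, holomorphic in the upper half of the unit disc and continuous on its closure.
\begin{enumerate}[\rm(a)]
\item If $|\re F(s)-\re F(s')|\le\frac12|F(s)-F(s')|$ for real $s,s'$ near $0$, then $F|_\R\in W^{1,2}$ near $0$.
\item Suppose that, near $0$, $F|_\R\in W^{1,2}$ and $\re F'=\mathcal A F'+\psi$ a.e. Here $\mathcal A(s):\mathbb C^m\to\R^m$ is real linear, $\mathcal A(0)=0$, and $\mathcal A,\psi\in C^{j,\gamma}$ with $j\ge0$ and $0<\gamma<1$. Then $F$ is $C^{j+1,\gamma}$ up to the boundary near $0$.
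\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal H$ be the Hilbert transform and $\mathcal S:=1+i\mathcal H$. For real $\chi\in C_c^\infty(-1,1)$ we have
\begin{equation}\label{schwarz}
\chi F-\mathcal S(\chi\re F)\in C^\infty(\R)\cap W^{1,2}(\R).
\end{equation}
Indeed, take a cutoff $\tilde\chi\in C_c^\infty(-1,1)$ equal to $1$ near $\operatorname{supp}\chi$. By Schwarz reflection, $F-\mathcal S(\tilde\chi\re F)$ is smooth near $\operatorname{supp}\chi$. Moreover, the commutator of $\chi$ and $\mathcal H$ has a smooth kernel that decays at infinity.

(a) Take $\chi$ with small support, and let $\delta_hF:=F(\cdot+h)-F$. On real functions $\mathcal S$ has $L^2$ norm $\sqrt2$, so \eqref{schwarz} gives
\[
\|\delta_h(\chi F)\|_{L^2}\le\tfrac{\sqrt2}2\|\delta_h(\chi F)\|_{L^2}+C|h| .
\]
Hence $\chi F\in W^{1,2}$.

(b) After a dilation, the assumptions hold on $(-1,1)$ and $\mathcal A$ is as small as we wish in $C^{j,\gamma}$. We differentiate \eqref{schwarz}, and use it once more with $\chi'$ in place of $\chi$. This shows that $G:=\chi F'$ solves
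\[
G=\tilde\chi\,\mathcal S(\tilde\chi\mathcal AG)+G_0
\]
for some compactly supported $G_0\in C^{j,\gamma}$. The right-hand side is a contraction both in $L^2(\R)$ and in $C^{j,\gamma}(\R)$. The fixed point in the latter space has compact support, so it coincides with $G$. Thus $F|_\R\in C^{j+1,\gamma}$ near $0$, and boundary Schauder estimates conclude the proof.
\end{proof}

For $\eta\ll\eta'\ll1$, the set $\{|t|<\eta,\ R(t)<x_1<R_0+\eta'\}\subset\Omega_2$ is a Jordan domain. By Carath\'eodory's theorem \cite{P}, there is a conformal map $\varphi$ from the upper half-plane onto it that extends to a homeomorphism up to the boundary, with $\varphi(0)=z_0$. For real $s$ near $0$, write $\varphi(s)=(x_1(s),x_2(s))\in\mathcal T$, and let $Y(s)$ be the value of $Y$ on the leaf ending at $\varphi(s)$.

\begin{prop}\label{prop:param}
If $g\in C^{k,\alpha}$, then $\varphi$ and $Y$ are $C^{k,\alpha}$ near $s=0$. If $g$ is analytic, then so are $\varphi$ and $Y$.
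\end{prop}

\begin{proof}
Let $f_0:=\lambda/(a+\lambda)>0$, evaluated at $t=0$. Since $\Delta u=3$ in $\Omega_2$, the function
\[
H:=\partial_1u+i\,(3x_2-\partial_2u)
\]
is holomorphic there. Define $F=(F_1,F_2)$ by
\[
F_1:=H\circ\varphi,\qquad F_2:=iF_1-if_0\varphi,\qquad\text{so that}\qquad\varphi=(F_1+iF_2)/f_0 .
\]
On the real axis,
\[
\re F=\mathcal N(\varphi),\qquad \mathcal N(x):=p(t(x))-(3-f_0)\,x_2e_2 .
\]
By Proposition~\ref{prop:foliation}, $\mathcal N$ is $C^1$ in a full neighborhood of $z_0$, and $D\mathcal N(z_0)=0$. So Lemma~\ref{lem:RH}(a) applies, and $F,\varphi\in W^{1,2}\subset C^{1/2}$ near $0$. The same holds for $Y$, which is a $C^1$ function of $\varphi$. By \eqref{EL}, derivatives in $s$ satisfy
\begin{equation}\label{Yprime}
R'=x_1',\qquad (t,\theta,p)'=\frac{x_2'-\theta x_1'}{a+\lambda}\Bigl(a+d-g(y),\ 1,\ \frac{3a+2\lambda}{1+\theta^2}(-\theta,1)\Bigr).
\end{equation}
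Since $F_1=p_1+i(3x_2-p_2)$ on the real axis, we can write
\begin{equation}\label{linear}
Y'=\mathcal P(Y)\binom{x_1'}{x_2'},\qquad F'=\mathcal M(Y)\binom{x_1'}{x_2'},\qquad \mathcal M(Y(0))=\begin{pmatrix}0&if_0\\-if_0&0\end{pmatrix},
\end{equation}
where the matrices $\mathcal P$ and $\mathcal M$ are $C^{k-1,\alpha}$ functions of $Y$. The point is that $R=x_1$ enters as a coordinate of the free boundary point, so its regularity as a function of $t$ plays no role.

By \eqref{linear} and the formula for $\varphi$, we have $\re F'=\mathcal A(Y)F'$, where $\mathcal A\in C^{k-1,\alpha}$ and $\mathcal A(Y(0))=0$. As $Y\in C^{1/2}$, Lemma~\ref{lem:RH}(b) gives $F\in C^{1,\alpha/2}$. Then $Y\in C^1$, and the lemma and \eqref{linear} give $F,Y\in C^{1,\alpha}$. In the same way, $Y\in C^{j,\alpha}$ with $1\le j<k$ implies $F,Y\in C^{j+1,\alpha}$. This proves the first statement.

For analytic $g$ we use Lewy's reflection method \cite{Lewy}. The matrix $\mathcal P\mathcal M^{-1}$ extends holomorphically to a complex neighborhood of $Y(0)$, and $F'$ is continuous up to the real axis. By the contraction principle, on a small upper half-disc the equation
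\[
\widetilde Y(z)=Y(0)+\int_0^z(\mathcal P\mathcal M^{-1})(\widetilde Y)\,F'
\]
has a solution that is holomorphic inside and continuous on the closure. By \eqref{linear} and uniqueness for ordinary differential equations, $\widetilde Y=Y$ on the real axis. In particular $\widetilde Y$ is real there, so it extends holomorphically by reflection. Hence $Y$ is analytic, and so is $\varphi=(R,\,t+\theta(R-d))$.
\end{proof}

\subsection{Transversality}

The next lemma excludes at once cusps and points of tangency. Its starting point is the bound $\partial_1u\ge-Cx_2^2$ in the proof of \cite[Theorem~1.5]{CFZ}. We prove a version of this bound that involves only the values of $H$.

\begin{lem}\label{lem:transversal}
If $g\in C^{1,\alpha}$, then $x_2'(0)\ne0$.
\end{lem}

\begin{proof}
By \eqref{phases}, there is a disc $B_{2r}(z_0)\subset\Omega$ in which $\Delta u\le3$ a.e., and $\Delta u\le3-f_0/2$ in the interior of $\Omega_1$. Regard $H_0:=H-H(z_0)$ as a Lipschitz vector field on this disc. The symmetric part of its Jacobian is $\operatorname{diag}(u_{11},3-u_{22})$, and $3-u_{22}\ge u_{11}\ge0$. Therefore
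\begin{equation}\label{monotone}
\bigl(H_0(x)-H_0(\bar x)\bigr)\cdot(x-\bar x)\ge0\qquad\text{for }x,\bar x\in B_{2r}(z_0).
\end{equation}

Let $\Gamma$ be a short vertical segment centered at $(R_0-r,0)$. It lies in the interior of $\Omega_1$, and $H_0$ vanishes at its center. On $\Gamma$ we have $\partial_2\im H_0=3-u_{22}\ge f_0/2$. Also $|\re H_0|\le Cx_2^2$ there, because $\dot p_1=O(t)$ by \eqref{EL}. Hence, for some $C_1>0$,
\begin{equation}\label{parabola}
\re H_0\ge-C_1(\im H_0)^2
\end{equation}
on $\Gamma$. For every $x$ close to $z_0$ there is $\bar x\in\Gamma$ with $\im H_0(\bar x)=\im H_0(x)$. Since $x_1>\bar x_1$, \eqref{monotone} gives $\re H_0(x)\ge\re H_0(\bar x)$. So \eqref{parabola} holds in a neighborhood of $z_0$.

It follows that $|1+2C_1H_0|\ge1$ near $z_0$. The function $\log|1+2C_1H_0\circ\varphi|$ is therefore harmonic and nonnegative in a small upper half-disc, and it vanishes at $0$. It is not identically zero, since otherwise $\partial_1u$ would be constant on an open subset of $\Omega_2$. As $F_1$ is $C^1$ up to the boundary, Hopf's lemma gives $F_1'(0)\ne0$. By \eqref{linear}, $F_1'(0)=if_0\,x_2'(0)$.
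\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fb}]
The $C^{1,1}$ regularity is contained in Proposition~\ref{prop:foliation}. By Proposition~\ref{prop:param} and Lemma~\ref{lem:transversal}, $\varphi$ is a regular $C^{k,\alpha}$ parametrization of $\mathcal T$ near $z_0$, transversal to the leaves. By \eqref{Yprime} and \eqref{EL}, both $t$ and $y$ are $C^{k,\alpha}$ functions of $s$ with nonzero derivative. Hence the length $\lambda\sqrt{1+\theta^2}$ is a $C^{k,\alpha}$ function of $y$. The analytic case is identical. The $C^\infty$ case follows by applying (i), for every $k$, at all points of $\mathcal T$ near $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By the Kellogg--Warschawski theorem \cite{P}, a conformal map onto a Jordan domain is $C^{k,\alpha}$ up to any $C^{k,\alpha}$ boundary arc. So $\varphi\in C^{k,\alpha}$ near $0$. Suppose that $g\in C^{j,\alpha}$ with $1\le j<k$. Then $Y\in C^{j,\alpha}$. The relation $p_1'+\theta p_2'=0$ reads
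\[
\re F_1'=\theta\im F_1'-3\theta x_2' ,
\]
so Lemma~\ref{lem:RH}(b) gives $F_1\in C^{j+1,\alpha}$. By \eqref{Yprime} and Lemma~\ref{lem:transversal},
\[
3-\frac{2B}{\lambda+2B}=\frac{3a+2\lambda}{a+\lambda}=\frac{(1+\theta^2)\,p_2'}{x_2'-\theta x_1'}
\]
is a $C^{j,\alpha}$ function of $s$, and hence so is $B$. By assumption $V_2\ne0$ at $s=0$, so \eqref{aB} can be solved for $g'$:
\[
g'(y)=\frac{B+V_1}{V_2+B\theta}.
\]
Since $s\mapsto y$ is a local $C^{j,\alpha}$ diffeomorphism, $g\in C^{j+1,\alpha}$. The first statement follows by induction.

The vector $V$ is parallel to $I_t$ exactly when $V_2-\theta V_1=0$. If this happens at $t=0$, then $V_1=-B$ there, and \eqref{EL} gives
\[
\frac d{dt}(V_2-\theta V_1)\Big|_{t=0}=\dot p_2-\dot y-V_1\dot\theta=(2a+2\lambda+B)\,\dot\theta>0 .
\]
Such leaves are therefore isolated.
\end{proof}

\end{document}
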